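\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\ot}{\leftarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Simple Strongly Polynomial Algorithm\\ for Linear Exchange Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Garg and V\'egh proved that an equilibrium of a linear exchange market with $n$ agents can be found in strongly polynomial time $O(n^{10}\log^2 n)$. We give a short proof of their theorem, with the better bound $O(n^7\log n)$. Our approximate solutions clear the market exactly, but allow slightly suboptimal purchases. A purchase that is far from optimal in such a solution occurs in no equilibrium, and can be ruled out. To find one, we compute starting prices from a spanning forest and refine them by $O(\log n)$ runs of an elementary auction. The proof needs no balanced flows, no Duan--Mehlhorn subroutine, no two-variable-per-inequality solver, and no rounding. The only algorithms taken from the literature are those for shortest paths, linear equations, and minimum-cost flows.
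\end{abstract}

\section{Introduction}

In the exchange model of Walras, agents sell the goods they own and use the proceeds to buy the goods they like. Prices are in equilibrium if all agents can do so optimally while demand matches supply. Arrow and Debreu~\cite{AD54} established existence under general conditions. For linear utilities the problem has the flavor of a network flow problem, and Garg and V\'egh~\cite{GV23} showed that it, too, admits a strongly polynomial algorithm. This paper gives a simpler proof of that result.

\paragraph{Strongly polynomial algorithms.}
We count additions, subtractions, multiplications, divisions, and comparisons. An algorithm is \emph{strongly polynomial} if this count is polynomial in the number of input entries, and all numbers it produces have encoding length polynomial in that of the rational input~\cite[Section~1.3]{GLS88}. Roots, logarithms, and rounding are not among the permitted operations.

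\paragraph{Model.}
There are $n$ agents and $n$ divisible goods, one unit of each, and good $j$ belongs to agent~$j$. Arbitrary endowments reduce to this case~\cite{Jain07,DGV16}. Agent $i$ values a unit of good $j$ at $u_{ij}\ge0$, and values at least one good positively. An \emph{equilibrium} consists of prices $p>0$ and payments $f_{ij}\ge 0$ by agent $i$ for good $j$, with three properties. The payments for good $j$ total $p_j$, the payments by agent $i$ total $p_i$, and agent $i$ pays only for goods $j$ that maximize her \emph{bang-per-buck} $u_{ij}/p_j$.

\paragraph{Algorithms for the linear exchange market.}
Eaves~\cite{Eaves76} solved the problem by pivoting, and Jain~\cite{Jain07} and Ye~\cite{Ye08} solved it in polynomial time by convex programming. Duan and Mehlhorn~\cite{DM15} gave a combinatorial weakly polynomial algorithm, later accelerated in~\cite{DGM16}. Auction algorithms~\cite{GK06,GO12} are much simpler, but find only approximate equilibria. For the special case of Fisher markets, strongly polynomial algorithms are due to Orlin~\cite{Orlin10} and V\'egh~\cite{Vegh16}.

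The algorithm of Garg and V\'egh~\cite{GV23} alternates two procedures. A variant of the Duan--Mehlhorn algorithm, based on balanced flows, identifies a purchase that is optimal at all equilibrium prices. A linear program then supplies new starting prices. This program is solved approximately, through a general theorem that replaces its constraints by ones with two variables each. Linear programming has recently been announced to be strongly polynomial~\cite{OpenAI26,LTF26}. That would remove the approximation theorem from~\cite{GV23}, but only by substituting a far deeper result with a far larger exponent, and the first procedure would remain. We know of no other proof of the theorem, and we use none of these results.

\subsection{Overview of the algorithm}

The algorithms of~\cite{DM15,GV23} keep every purchase optimal and reduce the amount of unspent money. We do the reverse. Our payments form an exact circulation, the price of a good is the money that flows through it, and each purchase is within a factor $\lambda$ of the best bang-per-buck. This error measure is multiplicative, so it is indifferent to how widely the prices vary. An edge (a pair of an agent and a good) that misses the best bang-per-buck by a factor of more than $\lambda^n$ carries no money in any equilibrium, and we delete it.

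Let $R(p)$ be the largest factor by which a remaining edge misses the best bang-per-buck at prices $p$. From a spanning forest and one minimum-cost flow computation we obtain a circulation that minimizes $\log R(p)$ up to a factor $n^2$. If $R(p)=1$, this is an equilibrium of the remaining market. Otherwise we take $\lambda=R(p)$, and repeatedly halve $\lambda-1$, roughly, by an auction. Since $\log R(p)$ cannot drop by more than the factor $n^2$, an edge becomes deletable after $O(\log n)$ auctions. If the initial $\lambda$ exceeds $n$, we start the auctions from a directly constructed solution with $\lambda=n$. The analyses of the deletion rule, the auction, and the forest solution all rest on one observation about level sets, Lemma~\ref{lem:gap}.

Several ingredients have clear predecessors. Fixing an arc of large reduced cost is the idea of Tardos~\cite{Tardos85}, which Goldberg and Tarjan~\cite{GT90} combined with cost scaling. Alternating a scaling method with a restart computed from the combinatorial structure follows~\cite{Orlin10,Vegh16,GV23}. Prices determined by a forest and by balance equations appear in~\cite{DM15,GV23}, and level sets of price ratios are used in~\cite{DGV16,GV23}. Our proximity lemma is analogous to the entrywise perturbation bound for Markov chains~\cite{OC93}. The auction is a variant of those in~\cite{GK06,GO12}. The initial solution is inspired by top trading cycles~\cite{SS74}, and the final recovery of prices from an allocation is implicit in~\cite{Jain07}. Our contribution is to work with exact circulations, for which proximity and a nearly optimal restart both have short proofs.

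\medskip
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:overall} states the required lemmas and subroutines and derives the main theorem. The lemmas are proved in Section~\ref{sec:prox}, and the three subroutines are given in Sections~\ref{sec:auction}--\ref{sec:coarse}. Section~\ref{sec:conclude} lists two questions.

\section{Preliminaries}\label{sec:prelim}

Quotients and inequalities of vectors are taken coordinatewise, and $x(S):=\sum_{j\in S}x_j$.

\paragraph{The linear exchange market.}
We view the market as a digraph on $A=\{1,\dots,n\}$ with edge set $E=\{(i,j): u_{ij}>0\}$, loops included. Let $m=|E|$, so that $m\ge n$, and assume $n\ge2$. A subgraph $H=(V,F)$ is again a market, in which the agents of $V$ may buy only along $F$. We call $H$ a \emph{block} if it is strongly connected and $F\ne\emptyset$. The following notions are relative to $H$, whereas $n$ and $m$ always refer to the input.

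For prices $p\in\R^V_{>0}$, define the \emph{loss} of an edge $(i,j)\in F$, and the largest loss, by
\[
\rho_p(i,j):=\max_{k:\,(i,k)\in F}\ \frac{u_{ik}/p_k}{u_{ij}/p_j}\ \ge 1,
\qquad R(p):=\max_{(i,j)\in F}\rho_p(i,j).
\]
Edges of loss $1$ are \emph{maximum bang-per-buck (MBB)} edges. Losses do not change when $p$ is scaled. More generally, for $c>0$,
\begin{equation}\label{eq:perturb}
cp\le q\le \lambda cp\quad\Longrightarrow\quad \rho_q\le\lambda\rho_p .
\end{equation}
A \emph{circulation} is a vector $f\in\R^F_{\ge0}$ with $\sum_i f_{ij}=\sum_k f_{jk}$ for all $j\in V$. This common value is the \emph{turnover} of $j$.

\begin{definition}
A pair $(p,f)$ is a \emph{money circulation} if $f$ is a circulation, $p$ is its turnover vector, and $p>0$. It is a \emph{$\lambda$-equilibrium} if, in addition, $\rho_p(i,j)\le\lambda$ whenever $f_{ij}>0$.
\end{definition}

The $1$-equilibria are exactly the equilibria, and every money circulation $(p,f)$ is an $R(p)$-equilibrium.

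\paragraph{Existence of an equilibrium.}
By a theorem of Gale~\cite{Gale76} (see also \cite[Theorem~1]{DGV16}), an equilibrium exists if and only if every node of $(A,E)$ lies on a directed cycle, possibly a loop. This is easy to test, and we assume it from now on.

\paragraph{Standard subroutines.}
We use three classical strongly polynomial algorithms. Gaussian elimination solves $O(n)$ linear equations in $O(n)$ unknowns in time $O(n^3)$~\cite{Edmonds67}. A minimum-cost flow on $O(n)$ nodes and $O(m)$ arcs can be found in time $O(m\log n\,(m+n\log n))$~\cite{Orlin93}. The third is the Bellman--Ford algorithm, run with products in place of sums. A \emph{ratio system} has at most $n$ positive variables and $O(n^3)$ constraints, each of the form $x_j\le1$ or $x_j\le c\,x_k$ with $c>0$. If its solution set is nonempty and bounded, then it has a coordinatewise largest solution. Bellman--Ford finds this solution in time $O(n^3)$, and each coordinate is a product of fewer than $n$ coefficients.

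\paragraph{Gaps.}
For $r\in\R^V_{\ge0}$ and $\lambda\ge1$, a \emph{$\lambda$-gap} of $r$ is a set $\emptyset\ne S\subsetneq V$ such that $r_a>\lambda r_b$ for all $a\in S$ and $b\notin S$.

\begin{lemma}\label{lem:gap}
\begin{enumerate}[(i)]
\item If $r>0$ and $r_j>\lambda^{n-1}r_l$, then $r$ has a $\lambda$-gap that contains $j$ but not $l$.
\item Let $x\ge0$ and $y>0$, and let $S$ be a $1$-gap of $x/y$. If $I\subseteq V$ satisfies $x(S)\le x(I)$ and $y(I)\le y(S)$, then $I=S$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), sort the entries of $r$. One of the at most $n-1$ consecutive ratios between $r_l$ and $r_j$ exceeds $\lambda$. For (ii), choose $t>0$ so that $w=x-ty$ is positive on $S$ and negative elsewhere. Then $S$ is the unique subset maximizing $w(\cdot)$, and $w(I)\ge w(S)$.
\end{proof}

\section{The overall algorithm}\label{sec:overall}

\begin{theorem}\label{thm:main}
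An equilibrium of a linear exchange market can be computed by a strongly polynomial algorithm in time $O(m^2n^3\log n)$, and hence in time $O(n^7\log n)$.
\end{theorem}

\subsection{Deleting edges}

Part (ii) of the first lemma is our deletion rule. The second lemma shows that it is enough to solve the market that remains after the deletions. Both are proved in Section~\ref{sec:prox}.

\begin{lemma}\label{lem:prox}
Let $(p,f)$ be a $\lambda$-equilibrium and $(p^*,f^*)$ an equilibrium of the same market $H$, and let $r=p/p^*$.
\begin{enumerate}[(i)]
\item If $j$ and $l$ are joined by an undirected path in $\supp(f)\cup\supp(f^*)$, then $r_j\le\lambda^{n-1}r_l$.
\item If $f^*_{ij}>0$, then $\rho_p(i,j)\le\lambda^n$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:lift}
Suppose that $E'\subseteq E$ contains the support of some equilibrium of $(A,E)$. Then any equilibrium of $(A,E')$ can be converted into one of $(A,E)$ in strongly polynomial time $O(n^3)$.
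\end{lemma}

\subsection{The subroutines}

Each subroutine works on a block $H$. The first improves an approximate equilibrium, and the other two provide starting points.

\begin{theorem}[\textsc{Auction}]\label{thm:auction}
Given $\mu>1$ and a money circulation $(\hat p,\hat f)$ of a block with $R(\hat p)\le\mu^{4n}$, a $\mu^2$-equilibrium can be computed in time $O(mn^3)$. If $D$ is a common denominator of $\hat p$ and $d$ is the denominator of $\mu$, then all prices and payments in the computation are integer multiples of $1/(Dd^{4n^2})$, and are at most $\mu^{4n^2}\max_j\hat p_j$.
\end{theorem}

\begin{theorem}[\textsc{Restart}]\label{thm:restart}
In strongly polynomial time $O(mn^2\log n)$, one can compute a money circulation $(p,f)$ of a block such that $R(p)\le R(q)^{n^2}$ for every money circulation $(q,g)$ of that block.
\end{theorem}

\begin{theorem}[\textsc{Coarse}]\label{thm:coarse}
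An $n$-equilibrium of a block can be computed in strongly polynomial time $O(n^4)$.
\end{theorem}

\subsection{The algorithm}

Algorithm~\ref{alg:main} keeps a list $\mathcal H$ of unsolved blocks. An iteration of its outer loop is called a \emph{round}.

\begin{algorithm}[ht]
\caption{Exchange market equilibrium}\label{alg:main}
\DontPrintSemicolon
$\mathcal H\ot$ the strongly connected components of $(A,E)$\;
\While{$\mathcal H\neq\emptyset$}{
  remove some $H$ from $\mathcal H$;\quad $(p,f)\ot\textsc{Restart}(H)$\;\label{ln:restart}
  \eIf{$R(p)=1$}{
    declare $H$ solved, and store its equilibrium $(p,f)$\;
  }{
    $\mu\ot\min\{R(p),n\}$\;
    \lIf{$R(p)>n$}{$(p,f)\ot\textsc{Coarse}(H)$}
    \While{$R(p)\le\mu^{2n}$\label{ln:test}}{
      $\mu\ot(1+\mu)/2$;\quad $(p,f)\ot\textsc{Auction}(H,p,\mu)$\;
    }
    choose an edge $e$ of $H$ with $\rho_p(e)=R(p)$\;
    add the strongly connected components of $H-e$ to $\mathcal H$\;
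  }
}
\Return the result of Lemma~\ref{lem:lift} for the union of the stored equilibria\;
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Correctness.}
Fix an equilibrium $(p^*,f^*)$ of $(A,E)$. We show that, between rounds, the solved and unsolved components together contain $\supp(f^*)$. Since these components partition $A$, it follows that each is a block and that $(p^*,f^*)$ restricts to an equilibrium of it. A circulation uses no edge between different strongly connected components. So the claim holds initially, and it suffices to show that $f^*_e=0$ for each deleted edge $e$.

Whenever the test in line~\ref{ln:test} is made, $(p,f)$ is a $\mu^2$-equilibrium of $H$. The first time, it is even a $\mu$-equilibrium. Afterwards this follows from Theorem~\ref{thm:auction}, whose hypothesis holds because $\mu\le((1+\mu)/2)^2$. When the test fails, we have $\rho_p(e)>(\mu^2)^n$, and so $f^*_e=0$ by Lemma~\ref{lem:prox}(ii).

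At the end, let $E'$ be the set of edges of the solved blocks. It contains $\supp(f^*)$, and the stored equilibria together form an equilibrium of $(A,E')$. Hence Lemma~\ref{lem:lift} applies.

\emph{Running time.}
Consider a round that reaches line~\ref{ln:test}. Let $\bar p$ be the prices found in line~\ref{ln:restart}, and let $1+\delta=\min\{R(\bar p),n\}>1$. After $t$ auctions we have $\mu=1+\delta2^{-t}$. If the test succeeds at that point, then Theorem~\ref{thm:restart} gives $1+\delta\le R(\bar p)\le R(p)^{n^2}\le\mu^{2n^3}$. Therefore
\[
\frac{\delta}{n}\le\frac{\delta}{1+\delta}\le\ln(1+\delta)\le 2n^3\,\delta\,2^{-t},
\]
that is, $2^t\le2n^4$. Thus a round runs $O(\log n)$ auctions and takes time $O(mn^3\log n)$. Every round deletes an edge or solves a block, so there are at most $m+n$ rounds.

\emph{Encoding length.}
\textsc{Restart} and \textsc{Coarse} read only the input utilities, so no growth is carried from one round to the next. Within a round, every value of $\mu$ has polynomial size. By Theorem~\ref{thm:auction}, each of the $O(\log n)$ auctions then adds only polynomially many bits to the magnitude and to the common denominator of the prices and payments.
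\end{proof}

\section{Approximate and exact equilibria}\label{sec:prox}

\begin{proof}[Proof of Lemma~\ref{lem:prox}]
(i) By Lemma~\ref{lem:gap}(i), it is enough to show that neither $f$ nor $f^*$ uses an edge that enters or leaves a $\lambda$-gap $S$ of $r$. Let $I$ be the set of agents who pay for some good of $S$ under $f$. Then $p(S)\le p(I)$.

Let $i\in I$, say $f_{ia}>0$ with $a\in S$, and suppose that $f^*_{ib}>0$. Multiplying the inequalities
\[
u_{ib}/p_b\le\lambda u_{ia}/p_a\qquad\text{and}\qquad u_{ia}/p^*_a\le u_{ib}/p^*_b
\]
gives $r_a\le\lambda r_b$, so $b\in S$. Thus, under $f^*$, the agents of $I$ spend only on $S$, and $p^*(I)\le p^*(S)$. Lemma~\ref{lem:gap}(ii) yields $I=S$. Consequently $f$ sends nothing into $S$ from outside, and $f^*$ sends nothing out of $S$. As both are circulations, neither crosses the cut in either direction.

(ii) Choose $l$ with $f_{il}>0$. Since $(i,j)$ is MBB at $p^*$, and (i) applies to $j$ and $l$,
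\[
\rho_p(i,j)\le\lambda\,\frac{u_{il}/p_l}{u_{ij}/p_j}
=\lambda\,\frac{u_{il}/p^*_l}{u_{ij}/p^*_j}\cdot\frac{r_j}{r_l}
\le\lambda\,\frac{r_j}{r_l}\le\lambda^n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
Let $(p,f)$ be the given equilibrium of $(A,E')$. Consider the ratio system in variables $0<\pi\le\mathbf 1$ with the constraints
\[
\pi_i/p_i=\pi_j/p_j\quad\text{and}\quad u_{ik}/\pi_k\le u_{ij}/\pi_j
\qquad\text{for all }(i,j)\in\supp(f),\ (i,k)\in E.
\]
For any solution $\pi$, the payments $f'_{ij}=f_{ij}\pi_j/p_j=f_{ij}\pi_i/p_i$ form a circulation with turnover $\pi$, supported on MBB edges of $(A,E)$. So $(\pi,f')$ is an equilibrium, and we only need to show that a solution exists.

Let $(p^*,f^*)$ be an equilibrium of $(A,E)$ supported in $E'$, scaled so that $p^*\le\mathbf 1$. It is also an equilibrium of $(A,E')$. Apply Lemma~\ref{lem:prox} in that market with $\lambda=1$, exchanging the roles of the two equilibria. By (i), $\pi=p^*$ satisfies the equations. By (ii), every edge of $\supp(f)$ is MBB at $p^*$ within $E'$. It is then MBB within $E$ as well, because $\supp(f^*)\subseteq E'$ contains such an edge for every agent. So $\pi=p^*$ also satisfies the inequalities.
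\end{proof}

\section{The auction subroutine}\label{sec:auction}

The auction maintains prices $p$ and a circulation $f$ with turnover $q\le p$, starting from $p=\hat p$ and $f=0$. A good $j$ is \emph{open} if $q_j<p_j$. An edge is \emph{stale} if it carries money but is not MBB at $p$. Regarding agents and goods as distinct vertices, we give each vertex at most one pointer:
\begin{itemize}
\item an agent points to one of her MBB goods;
\item an open good $j$ points to its owner, agent $j$;
\item any other good $j$ points to an agent $i$ for which $(i,j)$ is stale, if there is one.
\end{itemize}
As long as $\mu q_j<p_j$ for some $j$, we follow the pointers from an arbitrary agent, and perform one of two operations.
\begin{description}
\item[Raise.] If we reach a good $j$ without a pointer, set $p_j\ot\mu p_j$.
\item[Push.] Otherwise we find a cycle. For each pointer on it from an agent $i$ to a good $j$, increase $f_{ij}$ by $\Delta$. For each pointer on it from a non-open good $j$ to an agent $i$, decrease $f_{ij}$ by $\Delta$. Here $\Delta>0$ is the minimum of the values $f_{ij}$ to be decreased and of $p_j-q_j$ over the open goods on the cycle.
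\end{description}
When $p\le\mu q$, we return $(q,f)$.

\begin{proof}[Proof of Theorem~\ref{thm:auction}]
\emph{Invariants.}
In a push, both the receipts and the spending of $j$ grow by $\Delta$ if $j$ is an open good on the cycle. All other receipts and spending totals are unchanged. So $f$ remains a circulation with $q\le p$, and $q$ never decreases. We also have, at all times:
\begin{enumerate}[(a)]
\item $q_j\ge p_j/\mu$ for every good $j$ that has been raised;
\item $\rho_p(i,j)\le\mu$ whenever $f_{ij}>0$.
\end{enumerate}
Indeed, $j$ is raised only when $q_j=p_j$ and all edges carrying money into $j$ are MBB. The raise multiplies their losses by at most $\mu$, and does not increase the loss of any edge ending elsewhere. A push adds money only to MBB edges. At termination $q\le p\le\mu q$, so $(q,f)$ is a $\mu^2$-equilibrium by (b) and~\eqref{eq:perturb}.

\emph{Number of raises.}
We claim that $r=p/\hat p\ge\mathbf 1$ never has a $\mu^{4n+1}$-gap. Suppose that $S$ is one, and let $I$ be the set of agents all of whose edges end in $S$. Since $(\hat p,\hat f)$ is a money circulation, $\hat p(I)\le\hat p(S)$. If $f_{ia}>0$ with $a\in S$, and $(i,b)$ is any edge, then
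\[
u_{ib}/p_b\le\mu\, u_{ia}/p_a\qquad\text{and}\qquad u_{ia}/\hat p_a\le\mu^{4n}u_{ib}/\hat p_b .
\]
Hence $r_a\le\mu^{4n+1}r_b$, and so $b\in S$. Thus only agents of $I$ pay for $S$, which gives $q(S)\le q(I)$. Every $a\in S$ has been raised, so (a) shows that $q_a/\hat p_a\ge r_a/\mu>r_b\ge q_b/\hat p_b$ for all $b\notin S$. By Lemma~\ref{lem:gap}(ii), $I=S$. Then no edge leaves $S$, contradicting strong connectivity.

Before each operation, some good has $\mu q_j<p_j$, and by (a) it has $r_j=1$. The claim and Lemma~\ref{lem:gap}(i) give $\max_k r_k\le\mu^{(4n+1)(n-1)}$ at that moment. So each good is raised at most $4n^2$ times. Since payments arise from prices by additions and subtractions only, the stated bounds on the numbers follow.

\emph{Running time.}
Count the open goods and the stale edges together. The count starts at no more than $n$, and drops with every push. Raising a good of in-degree $d_j$ increases it by at most $1+d_j$. Hence there are $O(mn^2)$ pushes. We store an MBB good for each agent, and a list of the stale edges entering each good. Following the pointers and pushing then take time $O(n)$. A raise of $j$ requires rescanning the edges of $d_j$ agents, in time $O(nd_j)$. The total is $O(mn^3)$.
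\end{proof}

\section{The restart subroutine}\label{sec:restart}

We first compute prices $p^0$ at which the edges of a spanning forest are equally good, and then fit a circulation to these prices.

Consider the undirected bipartite graph that joins agent $i$ to good $j$ for each edge $(i,j)$ of the block $H=(V,F)$. For a connected component $C$ of this graph, let $A_C\subseteq V$ be its agents and $G_C\subseteq V$ its goods. Both sets are nonempty. Choose a spanning tree in each component. Propagating along the trees gives $\theta\in\R^V_{>0}$ such that $\theta(G_C)=1$ for every $C$, and $u_{ia}/\theta_a=u_{ib}/\theta_b$ for any two tree edges $(i,a)$ and $(i,b)$.

The matrix $P_{CC'}=\theta(G_C\cap A_{C'})$ is stochastic. It is also irreducible: $H$ is strongly connected, and an edge $(i,j)$ with $i\in G_C$ and $j\in G_{C'}$ has $i\in A_{C'}$, so that $P_{CC'}>0$. Therefore $P$ has a unique stationary distribution $z$, which is positive and can be found by Gaussian elimination. Set $p^0_j=z_C\theta_j$ for $j\in G_C$. Then
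\begin{equation}\label{eq:balance}
p^0(G_{C'})=z_{C'}=\sum_C z_CP_{CC'}=p^0(A_{C'})\qquad\text{for every component }C'.
\end{equation}
\textsc{Restart} returns a money circulation $(p,f)$ that minimizes $\sum_j p_j/p^0_j$ subject to $p\ge p^0$. This is a minimum-cost flow problem: split each node $j$ into an arc with lower bound $p^0_j$ and cost $1/p^0_j$. It is feasible because every node lies on a cycle.

\begin{proof}[Proof of Theorem~\ref{thm:restart}]
The running time and the size bounds follow from the subroutines of Section~\ref{sec:prelim}. Let $(q,g)$ be a money circulation, and write $R=R(q)$ and $r=p^0/q$.

Suppose that $r$ has an $R$-gap $S$. For tree edges $(i,a)$ and $(i,b)$ we have $u_{ia}/p^0_a=u_{ib}/p^0_b$ and $u_{ia}/q_a\le R\,u_{ib}/q_b$, whence $r_a\le Rr_b$. So $S$ is a union of sets $G_C$. Let $I$ be the union of the corresponding sets $A_C$. The edges that start in $I$ are exactly those that end in $S$, so $q(I)=q(S)$. Also $p^0(I)=p^0(S)$ by~\eqref{eq:balance}. Lemma~\ref{lem:gap}(ii) gives $I=S$, so no edge leaves $S$, a contradiction.

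By Lemma~\ref{lem:gap}(i), we can therefore scale $(q,g)$ so that $p^0\le q\le Tp^0$, where $T=R^{n-1}$. It is then feasible for the flow problem, and optimality of $p$ gives
\[
\sum_j\bigl(p_j/p^0_j-1\bigr)\le\sum_j\bigl(q_j/p^0_j-1\bigr)\le n(T-1)\le T^n-1 .
\]
All terms on the left are nonnegative, so $p^0\le p\le T^np^0$. Thus $q/T\le p\le T^nq$, and \eqref{eq:perturb} yields $R(p)\le T^{n+1}R=R^{n^2}$.
\end{proof}

\section{A coarse equilibrium}\label{sec:coarse}

\begin{proof}[Proof of Theorem~\ref{thm:coarse}]
We find prices $p$ and, for each $j\in V$, a cycle $C_j$ of MBB edges that passes through $j$ and on which $j$ is a cheapest good. This suffices. Send $p_j$ units of money around $C_j$ for every $j$. The resulting circulation has turnover between $p$ and $np$, so it is an $n$-equilibrium by~\eqref{eq:perturb}.

Let $W$ be the set of nodes that have no cycle yet; initially $W=V$. While $W\ne\emptyset$, let $p$ be the largest solution of the ratio system
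\begin{align}
p_j&\le1 &&\text{for } j\in W,\label{eq:c1}\\
p_j&\le p_k &&\text{for } j\notin W \text{ and nodes } k \text{ of } C_j,\label{eq:c2}\\
u_{ac}/p_c&\le u_{ab}/p_b &&\text{for } j\notin W,\ \text{edges }(a,b)\text{ of } C_j,\ \text{and } (a,c)\in F.\label{eq:c3}
\end{align}
Then choose an MBB cycle through some $j\in W$, call it $C_j$, and remove $j$ from $W$. We show by induction that both steps are possible and that $p\ge\mathbf1$. In the first iteration $p=\mathbf 1$.

\emph{The largest solution exists.}
The previous vector $p\ge\mathbf1$ solves the new system, because the node just removed had price $1$ and its cycle was MBB. For boundedness, let $j\notin W$, and let $(j,b)$ be its edge on $C_j$. Then $p_j\le p_b\le(u_{jb}/u_{jc})\,p_c$ for every $(j,c)\in F$. Following a path from $j$ to $W$ therefore bounds $p_j$. So the largest solution exists, and it is at least~$\mathbf 1$.

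\emph{The cycle exists.}
Let $S$ be a strongly connected component of the digraph of MBB edges that no MBB edge leaves. Every node has an outgoing MBB edge, so every node of $S$ lies on an MBB cycle. It remains to show that $S$ meets $W$.

Suppose not, and multiply the prices in $S$ by $1+\varepsilon$ for a small $\varepsilon>0$. Then \eqref{eq:c1} is unaffected. Each $C_j$ is an MBB cycle by~\eqref{eq:c3}, so it lies inside $S$ or is disjoint from it, and \eqref{eq:c2} is preserved. A constraint~\eqref{eq:c3} could fail only if it was tight with $b\in S$ and $c\notin S$. But then $a\in S$, and $(a,c)$ would be an MBB edge leaving $S$. So the increased prices are feasible, contradicting the maximality of $p$.

The last vector $p$ satisfies \eqref{eq:c2} and \eqref{eq:c3} for all $j\in V$, as required. There are at most $n$ iterations of cost $O(n^3)$ each, and every price is a product of fewer than $n$ ratios of input utilities.
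\end{proof}

\section{Conclusions}\label{sec:conclude}

Measuring the error in the bang-per-buck ratios, while keeping the market exactly cleared, lets the arc-fixing method for minimum-cost flows work for linear exchange markets. Two questions remain. Our algorithm deletes a single edge per round; can $O(n)$ rounds be made to suffice? And does the approach extend to other utility classes with rational equilibria, such as spending constraint utilities?

\begin{thebibliography}{99}
\small

\bibitem{AD54}
K.~J. Arrow and G.~Debreu.
Existence of an equilibrium for a competitive economy.
\emph{Econometrica}, 22(3):265--290, 1954.

\bibitem{DGV16}
N.~R. Devanur, J.~Garg, and L.~A. V\'egh.
A rational convex program for linear Arrow--Debreu markets.
\emph{ACM Transactions on Economics and Computation}, 5(1):6, 2016.

\bibitem{DGM16}
R.~Duan, J.~Garg, and K.~Mehlhorn.
An improved combinatorial polynomial algorithm for the linear Arrow--Debreu market.
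In \emph{Proceedings of SODA}, pages 90--106, 2016.

\bibitem{DM15}
R.~Duan and K.~Mehlhorn.
A combinatorial polynomial algorithm for the linear Arrow--Debreu market.
\emph{Information and Computation}, 243:112--132, 2015.

\bibitem{Eaves76}
B.~C. Eaves.
A finite algorithm for the linear exchange model.
\emph{Journal of Mathematical Economics}, 3:197--203, 1976.

\bibitem{Edmonds67}
J.~Edmonds.
Systems of distinct representatives and linear algebra.
\emph{Journal of Research of the National Bureau of Standards B}, 71:241--245, 1967.

\bibitem{Gale76}
D.~Gale.
The linear exchange model.
\emph{Journal of Mathematical Economics}, 3(2):205--209, 1976.

\bibitem{GV23}
J.~Garg and L.~A. V\'egh.
A strongly polynomial algorithm for linear exchange markets.
\emph{Operations Research}, 71(2):487--505, 2023. Also STOC 2019 and arXiv:1809.06266.

\bibitem{GK06}
R.~Garg and S.~Kapoor.
Auction algorithms for market equilibrium.
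\emph{Mathematics of Operations Research}, 31(4):714--729, 2006.

\bibitem{GO12}
M.~Ghiyasvand and J.~B. Orlin.
A simple approximation algorithm for computing Arrow--Debreu prices.
\emph{Operations Research}, 60(5):1245--1248, 2012.

\bibitem{GT90}
A.~V. Goldberg and R.~E. Tarjan.
Finding minimum-cost circulations by successive approximation.
\emph{Mathematics of Operations Research}, 15(3):430--466, 1990.

\bibitem{GLS88}
M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver.
\emph{Geometric Algorithms and Combinatorial Optimization}.
Springer, 1988.

\bibitem{Jain07}
K.~Jain.
A polynomial time algorithm for computing an Arrow--Debreu market equilibrium for linear utilities.
\emph{SIAM Journal on Computing}, 37(1):303--318, 2007.

\bibitem{LTF26}
Y.~Li, J.~Tang, and C.~Fang.
Strongly polynomial linear programming in $O(nm^2+m^{50})$ operations.
arXiv:2612.15390, 2026.

\bibitem{OC93}
C.~A. O'Cinneide.
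Entrywise perturbation theory and error analysis for Markov chains.
\emph{Numerische Mathematik}, 65:109--120, 1993.

\bibitem{OpenAI26}
OpenAI.
Strongly polynomial linear programming.
Preprint, \texttt{github.com/openai/math}, November 2026.

\bibitem{Orlin93}
J.~B. Orlin.
A faster strongly polynomial minimum cost flow algorithm.
\emph{Operations Research}, 41(2):338--350, 1993.

\bibitem{Orlin10}
J.~B. Orlin.
Improved algorithms for computing Fisher's market clearing prices.
In \emph{Proceedings of STOC}, pages 291--300, 2010.

\bibitem{SS74}
L.~Shapley and H.~Scarf.
On cores and indivisibility.
\emph{Journal of Mathematical Economics}, 1(1):23--37, 1974.

\bibitem{Tardos85}
\'E.~Tardos.
A strongly polynomial minimum cost circulation algorithm.
\emph{Combinatorica}, 5(3):247--255, 1985.

\bibitem{Vegh16}
L.~A. V\'egh.
A strongly polynomial algorithm for a class of minimum-cost flow problems with separable convex objectives.
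\emph{SIAM Journal on Computing}, 45(5):1729--1761, 2016.

\bibitem{Ye08}
Y.~Ye.
A path to the Arrow--Debreu competitive market equilibrium.
\emph{Mathematical Programming}, 111(1--2):315--348, 2008.

\end{thebibliography}

\end{document}
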